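\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\moment}{\mathbf{m}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\smooth}{\mathsf{S}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Lin}{\mathsf{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\esp}{\mathbb{E}}
\DeclareMathOperator{\Proba}{\mathbb{P}}

\title[Iterated Mandelbrot cascades beyond the second moment]
{Iterated Mandelbrot cascades beyond the second moment and stable limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

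\begin{document}

\begin{abstract}
Let $\T$ send the law of the weight of a Mandelbrot cascade on a random weighted tree to the law of its total mass. Barral and Peyri\`ere studied the iterates of $\T$ under conditions on second and third moments. We study them on the set of all laws on $\mathbb R_+$ to which $\T$ can be applied indefinitely. For conservative weights we determine which orbits converge to $\delta_1$; on a regular tree they all do. We prove the central limit theorem under optimal assumptions, and we find three further regimes: Gaussian fluctuations with an extra factor $\sqrt n$, stable fluctuations of exponentially small size, and critical stable fluctuations of polynomial size, with a constant independent of the initial law. For general weights we give a necessary and sufficient condition for the quadratic smoothing transformation to have a non-negative fixed point of mean~1, and we prove that this fixed point is unique outside the $L^2$ region.
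\end{abstract}

\maketitle

\section{Introduction}

The iteration of Mandelbrot cascades was introduced by Barral, Peyri\`ere and Wen~\cite{BPW} on regular trees, and extended by Barral and Peyri\`ere~\cite{BP} to random weighted trees. Both papers work on domains defined by inequalities on moments of orders 2 and~3. The iteration makes sense on a much larger set, and new limit laws appear there.

Let $a=(a_j)_{j\ge1}$ be non-negative random variables with $\esp\sum a_j=1$. Starting from $W_0\ge0$ of mean~1, one solves successively the equations in law
\begin{equation}\label{rec}
W_{n+1}=\sum_{j\ge1}a_jW_n(j)W_{n+1}(j),\qquad W_{n+1}\ge0,\quad\esp W_{n+1}=1,
\end{equation}
where the $W_n(j)$ and $W_{n+1}(j)$ are copies of $W_n$ and $W_{n+1}$, independent of each other and of~$a$. Suppose that this can be done for every~$n$, and set
\[
\kappa=\sup\{p:\ \esp W_n^p<\infty\text{ for all }n\}.
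\]

Our results are simplest on the regular tree, where $a_1=\dots=a_b=1/b$ with $b\ge3$. Then $W_n$ always converges in law to~1, and always $\kappa\ge c=1+\log2/\log b$. If $W_0$ is not constant and has a moment of some order larger than~2, then $(W_n-1)/s_n$ has a non-degenerate limit law, as follows.
\[
\begin{array}{l|l|l}
 & s_n & \text{limit}\\ \hline
\esp W_0^2<b-1 & (b-1)^{-n/2} & \text{normal}\\
\esp W_0^2=b-1 & \sqrt n\,(b-1)^{-n/2} & \text{normal}\\
\esp W_0^2>b-1,\ c<\kappa<2 & (b^{\kappa-1}-1)^{-n/\kappa} & \kappa\text{-stable}\\
\esp W_0^2>b-1,\ \kappa=c & (n^2\log b)^{-1/c} & c\text{-stable, independent of }W_0
\end{array}
\]
There is no other case, and each one occurs for some two-valued $W_0$. The central limit theorems of \cite{BPW,BP} cover part of the first line.

Section~\ref{s2} gives the setting and recalls earlier work. Section~\ref{s3} deals with arbitrary weights, and addresses the question on non-degeneracy which closes~\cite{BP}. From Section~\ref{s4} on the weights are conservative. We find the basin of attraction of $\delta_1$ in Section~\ref{s4} and the tail of $W_n$ in Section~\ref{s5}. The limit theorems are proved in Sections~\ref{s6} and~\ref{s7}. Section~\ref{s8} discusses the hypotheses and the cases left open.

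\section{Mandelbrot cascades}\label{s2}

We assume that $\esp\sum a_j=1$, that $\esp(\sum a_j)^2<\infty$, and that with positive probability some $a_j$ differs from 0 and~1. We set
\[
\psi(p)=\esp\sum_{j\ge1}a_j^p,\qquad \rho=\frac{\psi}{1-\psi},\qquad q=\frac1{\esp(\sum a_j)^2},\qquad b=\frac1{q\psi(2)}.
\]
The weights are \emph{conservative} if $\sum a_j=1$ almost surely, that is, if $q=1$. In that case we assume $b>2$, as in~\cite{BP}. Except in Section~\ref{s6}, we also assume that
\[
\psi(s_0)<\infty\quad\text{for some }s_0\in(0,1).
\]
This holds for instance if the number of non-zero weights is integrable. We write $\moment_p(\mu)$ for the absolute moment of order $p$ of a law~$\mu$. The letter $C$ denotes positive constants which do not depend on~$n$.

\subsection{The operator $\T$}

Let $\mathscr P$ be the set of laws on $\mathbb R_+$ with mean~1, and let $W$ have law $\mu\in\mathscr P$. Attach to each finite word $v$ on the positive integers independent copies $a(v)$ of $a$ and $W(v)$ of~$W$. Denote by $v|_k$ the prefix of $v$ of length~$k$, and set
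\[
a_v=\prod_{0\le k<|v|}a_{v_{k+1}}(v|_k),\qquad Y=\lim_{m\to\infty}\sum_{|v|=m}a_v\prod_{k=1}^mW(v|_k).
\]
Then $\T\mu$ is the law of the martingale limit~$Y$. We use two classical facts \cite{KP,Big,Liu,AK,ABM}. First, $\esp Y\in\{0,1\}$, and $\esp Y=1$ if and only if the equation $Y=\sum a_jW(j)Y(j)$ has a solution in~$\mathscr P$; this solution is then unique and equals $\T\mu$. Second, for $1<p\le2$, and for all $p>1$ if $q=1$,
\begin{equation}\label{liu}
0<\esp Y^p<\infty\iff\psi(p)\esp W^p<1.
\end{equation}
(The usual additional condition $\esp(\sum a_jW(j))^p<\infty$ follows here from Jensen's inequality.) The maximal domain of the dynamics is
\[
\mathscr D=\{\mu\in\mathscr P:\ \T^n\mu\in\mathscr P\text{ for all }n\}.
\]

\subsection{Earlier results}

The following facts are from~\cite{BP}. If $\moment_2(\mu)<bq$, then
\begin{equation}\label{m2}
\moment_2(\T\mu)=\frac{b-1}{bq-\moment_2(\mu)}.
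\end{equation}
So all the $\T^n\mu$ have a finite second moment if and only if $x^2-bqx+b-1$ has real roots $\alpha\le\beta$ and $\moment_2(\mu)\le\beta$. If $q=1$, then $\alpha=1$ and $\beta=b-1$.

Let $\smooth_2\mu$ be the law of $\sum a_jW(j)\widetilde W(j)$, where the $W(j)$ and $\widetilde W(j)$ have law $\mu$ and are independent of each other and of~$a$. There is a non-negative martingale $(Z_n)$ such that $Z_n$ has law $\smooth_2^n\delta_1$. The law $\M$ of its limit is a fixed point of $\smooth_2$, of mean 0 or~1. If $\alpha\ge1$, then $\moment_2(\M)=\alpha$, and $\M$ attracts under $\T$ every $\mu$ with $\moment_2(\mu)<\beta$. If $q=1$, then $(b-1)^{n/2}(W_n-1)$ converges to a mixture of normal laws, provided that $\rho(3)^{1/3}<\rho(2)^{1/2}$ and that $(\moment_2(\mu),\moment_3(\mu))$ lies in a certain bounded region.

For i.i.d.\ weights, $Z_n$ is the partition function of the hierarchical polymer of Lacoin and Moreno~\cite{LM} (see also~\cite{CD}), who characterize its degeneracy by the free energy. For polymers on $\mathbb Z^d$, the role of the critical moment exponent beyond the $L^2$ region was brought out by Junk~\cite{J} and by Junk and Lacoin~\cite{JL}. Our bound $\kappa\ge c$ parallels their bound $p^*\ge1+2/d$. Our case $\kappa=c$ resembles the critical Derrida--Retaux model~\cite{DR}, for which asymptotics of order $n^{-2}$ are conjectured in~\cite{CDHLS}. Lemma~\ref{sum} adapts an argument of that paper. The power tail of a single cascade goes back to Guivarc'h~\cite{Gu}, and Mellin transforms are applied to such tails in~\cite{ADM}. Mixtures of stable laws like ours occur for linear cascades in~\cite{IKM}.

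\subsection{Two tools}

Landau's theorem says that if the Mellin transform of a positive measure converges on a real interval and extends analytically along a larger interval, then it converges on the larger one.

For $1<p\le2$ and random variables with values in $\mathbb C=\mathbb R^2$, we use the Fourier distance of~\cite{GTW},
\[
d_p(X,Y)=\sup_{t\ne0}|t|^{-p}\bigl|\esp\e^{\mi t\cdot X}-\esp\e^{\mi t\cdot Y}\bigr|.
\]
It is at most $C(\esp|X|^p+\esp|Y|^p)$ if $\esp X=\esp Y$. It is subadditive on sums of independent variables, and $d_p(VX,VY)\le\esp|V|^p\,d_p(X,Y)$ for an independent factor~$V$. The inequality $\min(|y|,y^2)\le C\int_0^1(1-\cos sy)s^{-2}\,\dif s$, for real~$y$, gives
\begin{equation}\label{trunc}
\esp\min(|tX|,|tX|^2)\le\frac C{p-1}\,|t|^p\,d_p(X,0).
\end{equation}

\section{A dynamical system}\label{s3}

\subsection{Moments of complex order}

Let $\mu\in\mathscr D$, let $W_n$ have law $\T^n\mu$, and set
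\[
G_n(p)=\esp W_n^p,\qquad\Phi_n=\psi G_n,\qquad\kappa_n=\sup\{p:G_n(p)<\infty\}.
\]
By~\eqref{rec}, $\kappa_n$ is non-increasing; its limit is $\kappa=\kappa(\mu)$. By~\eqref{liu} and Fatou's lemma,
\begin{equation}\label{bounds}
\psi(p)\le\Phi_n(p)<1\qquad\text{for }1<p\le\kappa\quad(p\le2\text{ if }q<1).
\end{equation}
With $x_j=a_jW_n(j)W_{n+1}(j)$, Equation~\eqref{rec} gives
\begin{equation}\label{mellin}
G_{n+1}(1-\Phi_n)=\Gamma_n,\qquad\text{where}\quad\Gamma_n(p)=\esp\Bigl(\Bigl(\sum x_j\Bigr)^p-\sum x_j^p\Bigr).
\end{equation}
The term $\Gamma_n$ remains regular beyond~$\kappa$.

\begin{lemma}\label{cross}
Let $r=\min(\kappa,2)$ if $q=1$, and $r=1$ otherwise. In the strip $s_0<\Re p<1+r$ the functions $\Gamma_n$ are holomorphic and locally bounded, uniformly in~$n$.
\end{lemma}

\begin{proof}
With $B_j=\sum_{i\ne j}x_i$, the integrand is $(p-1)\sum_jx_j\int_{x_j}^{x_j+B_j}t^{p-2}\,\dif t$. Since $|t^{p-2}|\le t^{s_0-2}+t^{r-1}$, the $j$th term of the sum has modulus at most $x_j^{s_0}/(1-s_0)+x_j^rB_j+x_jB_j^r$. By Jensen's inequality the expectations of these bounds add up to at most
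\[
\frac{\psi(s_0)}{1-s_0}+2G_n(r)G_{n+1}(r)\esp\Bigl(\sum a_j\Bigr)^{1+r},
\]
and $G_n(r)\le1/\psi(r)$.
\end{proof}

Read backwards, \eqref{mellin} is $\Phi_n=1-\psi\Gamma_n/\Phi_{n+1}$. The multiplier of this recursion is
\[
\theta_n=(1-\Phi_n)/\Phi_{n+1}.
\]

\begin{lemma}\label{ift}
We have $\kappa>1$. Suppose that $\kappa<2$, or that $q=1$ and $\kappa<3$. Then there are no $m\ge1$ and $\delta>0$ such that
\begin{equation}\label{contr}
|\theta_n\theta_{n+1}\cdots\theta_{n+m-1}|\le1/2\quad\text{on }(\kappa-\delta,\kappa)\text{ for all large }n.
\end{equation}
In particular, there are no $\phi_0>1/2$ and $\delta>0$ such that $\Phi_n\ge\phi_0$ on $(\kappa-\delta,\kappa)$ for all large~$n$.
\end{lemma}

\begin{proof}
For real $p\in(s_0,1)$ we have $\Gamma_n(p)\le0$, so $1\le\Phi_n(p)\le\psi(p)$. As $\psi(1)=1$, the equality $\kappa=1$ would imply~\eqref{contr}. It is thus enough to refute~\eqref{contr}, allowing $\kappa=1$.

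Suppose that it holds for $n\ge n_0$. Take $p_1<\kappa$ close to~$\kappa$. The numbers $\Phi_n(p_1)$ stay in a fixed compact subset of $(0,\infty)$. By Lemma~\ref{cross}, the map
\[
\bigl(p,(y_n)_{n\ge n_0}\bigr)\longmapsto\bigl(y_n-1+\psi(p)\Gamma_n(p)/y_{n+1}\bigr)_{n\ge n_0}
\]
from $\mathbb C\times\ell^\infty$ to $\ell^\infty$ is holomorphic and bounded on a ball about its zero $(p_1,(\Phi_n(p_1)))$, with radius and bound independent of~$p_1$. Its derivative in $y$ at this zero is $I-S$, where $(Sy)_n=\theta_n(p_1)y_{n+1}$. Since $\|S\|\le C$ and $\|S^m\|\le1/2$, the norm of $(I-S)^{-1}$ is bounded independently of~$p_1$.

The implicit function theorem gives a holomorphic branch of zeros over a disc $|p-p_1|<\eta$, with $\eta$ independent of~$p_1$. Near $p_1$ this branch is $(\Phi_n(p))$, by local uniqueness. So $\kappa_n\ge p_1+\eta$ for $n\ge n_0$, by Landau's theorem. This is absurd when $p_1>\kappa-\eta$.
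\end{proof}

\subsection{Existence and uniqueness of fixed points}

\begin{theorem}\label{fixed}
The following assertions are equivalent.
\begin{itemize}
\item[(a)] The martingale $(Z_n)$ is non-degenerate.
\item[(b)] $\smooth_2$ has a fixed point in $\mathscr P$.
\item[(c)] $\mathscr D$ is not empty.
\item[(d)] There is $p\in(1,2]$ such that $\psi(p)\esp Z_n^p\le1/2$ for all $n$.
\end{itemize}
Suppose that they hold, and let $c$ be the least exponent in {\rm(d)}.
\begin{enumerate}
\item Every $\mu\in\mathscr D$ has $\kappa\ge c$.
\item If $\kappa<2$, or if $\kappa=2$ and $q=1$, then $\M$ is a limit point of $(\T^n\mu)$. If moreover $c<p<\kappa$, then $d_p(\T^n\mu,\M)$ tends to $0$ exponentially fast.
\item A fixed point of $\smooth_2$ in $\mathscr P\setminus\{\M\}$ can exist only if $1\le\alpha<\beta$, and its second moment is then~$\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c) follow from Section~\ref{s2}. Let $\mu\in\mathscr D$. The convex order is preserved by sums and products of independent variables. So, by \eqref{rec} and induction on~$m$, $W_n$ dominates $Z_m$ in this order for all $n\ge m$. Since $\kappa>1$, \eqref{bounds} shows that $(Z_m)$ is bounded in some $L^p$ with $p>1$. Hence $\M\in\mathscr P$, and every limit point of $(\T^n\mu)$ dominates~$\M$. Set $\Phi(p)=\psi(p)\moment_p(\M)=\psi(p)\sup_m\esp Z_m^p$.

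If $\kappa<2$, the last assertion of Lemma~\ref{ift} gives $\psi(\kappa)\esp Z_m^\kappa\le1/2$ for every~$m$. If $\kappa\ge2$, the relation $bq\esp Z_{m+1}^2=(\esp Z_m^2)^2+b-1$ shows that $\esp Z_m^2$ increases to the least root of $x^2-bqx+b-1$ in $[1,\infty)$. This root is $\alpha$: the polynomial is positive at~1 if $q<1$, and $\alpha=1$ if $q=1$. So $\Phi(2)=\alpha/(\alpha+\beta)\le1/2$. In both cases $\Phi(\min(\kappa,2))\le1/2$, which proves (d) and~(1).

We turn to~(2). Compare \eqref{rec} with the fixed point equation of~$\M$, changing one factor at a time. For $1<p\le\kappa$ this gives
\begin{equation}\label{dp}
d_p(W_{n+1},\M)\le\frac{\Phi(p)}{1-\Phi_n(p)}\,d_p(W_n,\M).
\end{equation}
Suppose that $\M$ is not a limit point, and fix $\delta\in(0,\kappa-1)$. There is $\eta>0$ such that, for large $n$ and all $p\in(\kappa-\delta,\kappa)$,
\[
\eta\le d_p(W_n,\M)\le1/\eta\quad\text{and}\quad\Phi_n(p)\ge(1+\eta)\Phi(p).
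\]
Indeed, if the last inequality failed for every $\eta$, Fatou's lemma would give a limit point $\nu$ and $p\in[\kappa-\delta,\kappa]$ with $\moment_p(\nu)\le\moment_p(\M)$. As $\nu$ dominates $\M$ and $x^p$ is strictly convex, we would have $\nu=\M$. Now \eqref{dp} yields
\[
0<\theta_n(p)\le\frac1{1+\eta}\,\frac{d_p(W_n,\M)}{d_p(W_{n+1},\M)},
\]
and \eqref{contr} follows, a contradiction.

If $c<p<\kappa$, then $\Phi(p)<1/2$ by strict convexity. Since $(W_n^p)$ is uniformly integrable, $\Phi_n(p)\le1/2$ as soon as $d_p(W_n,\M)$ is small enough. From such an index on, \eqref{dp} contracts by the factor $2\Phi(p)$.

Finally, the orbit of a fixed point $\mu$ is constant, so $\mu=\M$ if $\kappa<2$. Otherwise $\moment_2(\mu)\in\{\alpha,\beta\}$ by~\eqref{m2}. If $\moment_2(\mu)=\alpha=\moment_2(\M)$, then $\mu=\M$, because $\mu$ dominates~$\M$.
\end{proof}

\begin{remark}
For $1<p\le2$ the function $(\sum x_j)^p-\sum x_j^p$ is concave in each variable. So $\esp Z_{n+1}^p\le\psi(p)(\esp Z_n^p)^2+\esp(\sum a_j)^p-\psi(p)$, and (d) holds as soon as
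\[
\psi(p)\le\tfrac12\quad\text{and}\quad4\psi(p)\Bigl(\esp\Bigl(\sum a_j\Bigr)^p-\psi(p)\Bigr)\le1.
\]
For $p=2$ this is the condition $\alpha\ge1$ of~\cite{BP}.
\end{remark}

\section{The case $q=1$: basin of attraction of $\delta_1$}\label{s4}

From now on $q=1$. Then $\M=\delta_1$, and $c\in(1,2)$ is the solution of $\psi(c)=1/2$. Let $\mu\in\mathscr D$ and set
\[
X_n=W_n-1,\quad g_n=G_n-1,\quad R_n=1-\rho g_n,\quad e_n=\frac{\Gamma_n}{1-\psi}-1,\quad\sigma=\frac1\rho.
\]
We have $\sigma(c)=1$, and we put $\lambda=\sigma'(c)=4|\psi'(c)|$. Equation~\eqref{mellin} takes the two forms
\begin{equation}\label{ric}
G_{n+1}R_n=1+e_n,\qquad(\sigma-g_n)g_{n+1}=g_n+\sigma e_n.
\end{equation}
In particular, $\gamma_n=g_n(c)\in[0,1)$ and $\eps_n=-e_n(c)$ satisfy
\begin{equation}\label{ricc}
\eps_n=\gamma_n-\gamma_{n+1}+\gamma_n\gamma_{n+1}.
\end{equation}
Since $g_n(p)=\esp(W_n^p-1-pX_n)$, we also have, locally uniformly in $s\in(1,2]$ and~$p$,
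\begin{equation}\label{gsize}
g_n(s)\asymp\esp\min(X_n^2,|X_n|^s),\qquad|g_n(p)|\le Cg_n(s)\quad(1<\Re p\le s).
\end{equation}

The case left open by Theorem~\ref{fixed} is $\kappa=c$. It requires three lemmas.

\begin{lemma}\label{concave}
We have $e_n(p)\le0$ for real $p\in(1,2)$, and $|e_n|\le C\eps_n$ on each compact subset of the strip $1<\Re p<2$.
\end{lemma}

\begin{proof}
Put $V_j=W_n(j)W_{n+1}(j)$ and $\omega=\esp\min(|V_1-1|,|V_1-1|^2)$. If every $V_j$ is replaced by~1, then $\Gamma_n$ becomes $1-\psi$. Restore the $V_j$ one at a time. The successive expectations converge to $\Gamma_n$, by martingale convergence if $\Re p\le c$, and elsewhere by Vitali's theorem and the bound in Lemma~\ref{cross}. Restoring $V_j$ adds
\[
\esp\bigl(\phi(V_j)-\phi(1)-\phi'(1)(V_j-1)\bigr),\qquad\phi(v)=(a_jv+B)^p-(a_jv)^p,
\]
where $B\ge0$, $(a,B)$ is independent of $V_j$, and $\esp(B\mid a)\le1$.

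For real $p$ the function $\phi$ is concave, so all these terms are non-positive. Begin with an index such that $\Proba(0<a_j<1)>0$. Then $B=1-a_j$, and with positive probability $\phi''$ is bounded away from 0 on $[1/2,3/2]$. Hence $\eps_n\ge\omega/C$.

For complex $p$ with real part $s$, we have
\[
|\phi''(v)|\le C(1+B)\,a_j^2\min\bigl((a_jv)^{s-2},(a_jv)^{s-3}\bigr).
\]
So both $\int_0^\infty|\phi''|$ and $\sup_{[1/2,3/2]}|\phi''|$ are at most $C(1+B)a_j$. The $j$th term is therefore at most $C\omega\esp a_j$ in modulus, and $|e_n(p)|\le C\omega$.
\end{proof}

By Cauchy's estimates, the derivatives of $e_n$ near $c$ are $\OO(\eps_n)$ too.

\begin{lemma}\label{first}
We have $g_n'(c):=\esp W_n^c\log W_n\le\lambda/2+C\gamma_n$.
\end{lemma}

\begin{proof}
We work at a real point $p<c$ close to $c$. Differentiating \eqref{ric} gives
\begin{equation}\label{d1}
(\sigma-g_n)g_{n+1}'-(1+g_{n+1})g_n'=-\sigma'g_{n+1}+(\sigma e_n)'.
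\end{equation}
For $F_n=g_n'-\frac{\sigma'}{2\sigma}(\sigma+g_n)$, Equations \eqref{ric} and \eqref{d1} yield
\[
(\sigma-g_n)F_{n+1}-(1+g_{n+1})F_n=\sigma e_n'+\frac{\sigma'}{2\sigma}(1-\sigma)(\sigma-g_n)\ge-C\eps_n.
\]
Thus $F_n^+\le(\sigma-g_n)F_{n+1}^++C\eps_n$. On the other hand $g_n\ge(\sigma-g_n)g_{n+1}+\eps_n/2$, by \eqref{ric}. So the bounded sequence $y_n=F_n^+-2Cg_n$ satisfies $y_n\le(\sigma-g_n)y_{n+1}$, with $0<\sigma-g_n\le\sigma<1$. Hence $y_n\le0$. As $C$ does not depend on $p$, we may let $p\uparrow c$.
\end{proof}

The next proof follows that of \cite[Proposition~1]{CDHLS}; our $E_n$ is the analogue of the function $\Delta_n$ used there. Here the identities are only approximate, so we localize in time.

\begin{lemma}\label{sum}
There is $C_0$ with the following property. Let $K\ge1$, let $\gamma>0$ be small enough in terms of $K$, and suppose that $\gamma_k\le\gamma$. Then, for $k\le n\le k+K/\gamma$,
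\[
S_n:=\sum_{k\le l<n}\gamma_l\le C_0+\log K\qquad\text{and}\qquad\gamma_n\le\gamma\e^{2S_n}.
\]
\end{lemma}

\begin{proof}
In this proof the constants $C$ do not depend on $K$ or $C_0$, while those implied by $\OO$ may. By~\eqref{ricc}, $\gamma_{n+1}\le\gamma_n/(1-\gamma_n)$. So the second inequality holds up to and including the first index $n_1$ at which the first one fails. Suppose that $n_1\le k+K/\gamma$, and consider only $k\le n\le n_1$. Then $\eps_n\le\gamma_n=\OO(\gamma)$. By~\eqref{ricc}, the numbers $\delta_n=\gamma^2+\eps_n$ satisfy $\sum_{k\le n<n_1}\delta_n=\OO(\gamma)$.

Put $x=\gamma/K$, evaluate all functions at $p=c-x$, and set
\[
f_n=\lambda/2-g_n',\qquad E_n=f_n-xg_n''.
\]
Let $\pi_n$ be the measure $t\e^{ct}\Proba(\log W_n\in\dif t)$ on $(0,\infty)$, with an added atom of mass $(\lambda/2-g_n'(c))^+$ at $\infty$. By Lemma~\ref{first} its mass lies in $[\lambda/2,C]$, and
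\[
f_n=\int(1-\e^{-xt})\,\dif\pi_n+\OO(\gamma),\qquad E_n=\int\bigl(1-(1+xt)\e^{-xt}\bigr)\,\dif\pi_n+\OO(\gamma).
\]
The second integrand is comparable to $\min(1,x^2t^2)$. By the Cauchy--Schwarz inequality, $f_n^2\le CE_n+\OO(\gamma)$; also $E_n\le C$. By~\eqref{gsize}, $\pi_k((0,t])\le C(\sqrt\gamma+t\gamma)$. So $\pi_k$ has mass at least $\lambda/4$ beyond $1/(C\gamma)$, and $E_k\ge1/(CK^2)$.

By~\eqref{ric}, $g_{n+1}-g_n=\OO(\delta_n)$. Then \eqref{d1} gives
\[
(\sigma-g_n)f_{n+1}-(1+g_{n+1})f_n=-\lambda^2x/2+\OO(\delta_n).
\]
In particular $f_{n+1}=f_n+\OO(\gamma)$. Differentiating \eqref{d1}, we get
\[
(\sigma-g_n)g_{n+1}''-(1+g_{n+1})g_n''=-2(\sigma'-g_n')g_{n+1}'+\OO(\gamma)=2f_n^2-\lambda^2/2+\OO(\gamma).
\]
Combining the last two relations,
\[
(\sigma-g_n)E_{n+1}-(1+g_{n+1})E_n=-2xf_n^2+\OO(\delta_n)\ge-CxE_n-\OO(\delta_n).
\]
By Lemma~\ref{first} and convexity, $g_n\ge\gamma_n-Cx$. Hence $E_{n+1}\ge m_nE_n-\OO(\delta_n)$, with $\log m_n\ge2\gamma_n-Cx-\OO(\delta_n)$. As $(n_1-k)x\le1$, the products $m_k\cdots m_{n-1}$ are at least $\e^{2S_n}/C$. Therefore
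\[
C\ge E_{n_1}\ge m_k\cdots m_{n_1-1}\bigl(E_k-\OO(\gamma)\bigr)\ge\frac{\e^{2S_{n_1}}}{CK^2}.
\]
If $C_0$ is large enough, this contradicts the definition of~$n_1$.
\end{proof}

\begin{theorem}\label{basin}
Let $\mu\in\mathscr D$. Then $\T^n\mu$ converges to $\delta_1$, unless $\moment_2(\mu)=b-1$ and $\kappa>2$, in which case it does not. If $\kappa=c$, then
\begin{equation}\label{rates}
\gamma_n=\OO(1/n),\qquad\sum_{l\ge n}\eps_l=\OO(1/n),\qquad\sum_{l\le n}\gamma_l\le(1+\oo(1))\log n.
\end{equation}
\end{theorem}

\begin{proof}
If $\kappa>2$, then $\moment_2(\mu)\le b-1$ and $(W_n^2)$ is uniformly integrable, so \eqref{m2} gives the result. If $c<\kappa\le2$, Theorem~\ref{fixed} applies.

Let $\kappa=c$. By Theorem~\ref{fixed}, $\delta_1$ is a limit point. By Lemma~\ref{first}, $(W_n^c)$ is uniformly integrable. So $\liminf\gamma_n=0$. Fix $K>4(C_0+\log K)$, a small $\gamma$, and $k_0$ with $\gamma_{k_0}\le\gamma$. Lemma~\ref{sum}, applied with $2^{-i}\gamma$, gives indices $k_0<k_1<\cdots$ such that
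\[
\gamma_{k_i}\le2^{-i}\gamma,\qquad k_{i+1}-k_i\le2^iK/\gamma,\qquad\gamma_n\le C2^{-i}\quad(k_i\le n\le k_{i+1}).
\]
Hence $\gamma_n\le A/n$ for some $A\ge1$, and $W_n\to1$. The second estimate follows from~\eqref{ricc}. For any integer $L\ge2$, Lemma~\ref{sum} with $\gamma=A/k$ and $K=AL$ gives $\sum_{k\le l<Lk}\gamma_l\le C_0+\log(AL)$ for large~$k$. Summing over a geometric sequence of $k$ and letting $L\to\infty$, we get the third.
\end{proof}

\begin{corollary}\label{regular}
On the regular tree with $b\ge3$, $\T^n\mu\to\delta_1$ for every $\mu\in\mathscr D$.
\end{corollary}

\begin{proof}
Suppose that $\moment_2(\mu)=b-1$ and $\kappa>2$. Then $G_n(2)=b-1$ for all~$n$. Let $2\le p\le3$. If $b\ge4$, H\"older's inequality gives $\Phi_n(p)\ge(1-1/b)^{p-1}\ge\phi_0:=(1-1/b)^2>1/2$.

If $b=3$, the variables $V_j=W_n(j)W_{n+1}(j)$ have first two moments 1 and~4. A function on $\mathbb R_+$ with non-negative third derivative lies above the quadratic which interpolates it at 0 and doubly at~4. So $\esp(V_1+V_2+V_3)^p$ does not increase when each $V_j$ in turn is given the law $\frac34\delta_0+\frac14\delta_4$. Thus
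\[
\Phi_{n+1}(p)\ge\tfrac3{64}\bigl(27(\tfrac49)^p+9(\tfrac89)^p+(\tfrac43)^p\bigr)\ge\phi_0:=\tfrac{14}{27},
\]
the middle term being convex with a negative derivative at $p=3$.

In both cases Lemma~\ref{ift} forces $\kappa\ge3$. But then \eqref{mellin} gives
\[
\Phi_{n+1}(3)(1-\Phi_n(3))\ge\frac{3(b-1)^3}{b^4}>\phi_0(1-\phi_0)\ge\Phi_n(3)(1-\Phi_n(3))
\]
for $n\ge1$. So $\Phi_n(3)$ grows geometrically, contrary to~\eqref{bounds}.
\end{proof}

\section{Explosion of moments}\label{s5}

In this section we suppose that $\kappa\le2$ and that $\mu$ has a moment of some order larger than~$\kappa$, that is, $\kappa_0>\kappa$. By~\eqref{mellin}, each $G_n$ extends meromorphically to the strip
\[
\mathcal S=\{1<\Re p<\min(\kappa_0,1+\kappa)\}.
\]
Its poles have real part at least $\kappa_n$. For large $n$, $\kappa_n$ is itself a pole, by Landau's theorem, and so $\kappa_n>\kappa$. By Theorem~\ref{basin} and~\eqref{bounds}, $G_n\to1$ locally uniformly for $1<\Re p<\kappa$. By Vitali's theorem, $e_n\to0$ locally uniformly on~$\mathcal S$.

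\subsection{Counting the poles}

Let $\mathcal E$ be the set of points of $\mathcal S$ having no neighborhood on which $G_n\to1$ uniformly. Set
\[
\Omega=\{p\in\mathcal S:|\rho(p)|<1\}=\{p\in\mathcal S:\Re\psi(p)<1/2\}.
\]
As $\kappa\ge c$, the set $\Omega$ contains all $p\in\mathcal S$ with $\Re p\ge\kappa$, except the isolated points where $\psi=1/2$.

Let $O$ be open and relatively compact in~$\Omega$. For $p\in O$, the maps $y\mapsto1-\psi\Gamma_n/y$ converge to a map which fixes $1-\psi$ with multiplier~$\rho$. For large $n$ they are uniform contractions of a small disc about $1-\psi$. So there are holomorphic functions $H_n$ on~$O$, defined for large~$n$, such that $H_{n+1}(1-H_n)=\psi\Gamma_n$ and $H_n\to1-\psi$ uniformly.

\begin{lemma}\label{except}
The set $\mathcal E$ is countable. If $p\in\mathcal E\cap\Omega$, then $\Phi_n(p)=H_n(p)$ for all large~$n$.
\end{lemma}

\begin{proof}
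Every point of $\mathcal E\cap\Omega$ has real part at least $\kappa$, so it lies in a connected set $O$ as above which meets $\{\Re p<\kappa\}$. On this last set $\Phi_n\to\psi\ne1-\psi$. So, for large~$n$, $v_n=1/(H_n-\Phi_n)$ is meromorphic on~$O$. Since $\Phi_n$ and $H_n$ obey the same recursion,
\begin{equation}\label{affine}
v_{n+1}=\frac{1+(1-H_n)v_n}{H_{n+1}}.
\end{equation}
The coefficient of $v_n$ tends to $\rho$. So, near any point where one $v_n$ is finite, the sequence converges uniformly to $1/(1-2\psi)$. There $\Phi_n\to\psi$, and $G_n\to1$ by~\eqref{mellin}. Thus the points of $\mathcal E\cap O$ are poles of every~$v_n$.
\end{proof}

For a number $\vartheta<1$, which will be taken close enough to~1, set
\[
D_n=\vartheta^n\ \text{ if }\kappa>c,\qquad D_n=\sum_{l\ge0}\vartheta^{|n-l|}\eps_l\ \text{ if }\kappa=c.
\]
In both cases $\sum D_n<\infty$, and $D_n\ge\vartheta^n/C$ because $\eps_0>0$.

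\begin{lemma}\label{factor}
Let $p_0=\kappa+\mi\tau$ satisfy $\psi(p_0)=\psi(\kappa)$. There are a disc $\Delta$ centered at $p_0$ and an integer $N(\tau)$ such that, for large~$n$, $G_n$ has $N(\tau)$ poles $\zeta$ in~$\Delta$, counted with multiplicity. These poles tend to $p_0$. With $P_n(p)=\prod(\zeta-p)$ we have
\begin{equation}\label{fact}
R_n=u_nP_{n+1}/P_n,\qquad|u_n-1|+|e_n|\le CD_n\ \text{ on }\Delta,\qquad|g_n|\le CD_n\ \text{ on }\partial\Delta,
\end{equation}
where $u_n$ is holomorphic.
\end{lemma}

\begin{proof}
Take a small closed disc $\Delta'$ about $p_0$ on which $\psi\ne0$, and whose boundary avoids $\mathcal E$ and the points where $\psi=1/2$. Then $g_n\to0$ uniformly on $\partial\Delta'$.

We first show that $|e_n|\le CD_n$ on $\Delta'$. If $\kappa=c$, this is Lemma~\ref{concave}. If $\kappa>c$, then Theorem~\ref{fixed}, \eqref{trunc} and \eqref{gsize} show that $g_n$, hence $e_n$, decays exponentially on compact subsets of $1<\Re p<c$. By Lemma~\ref{cross} and the three circles theorem, $e_n$ does so on every compact subset of~$\mathcal S$.

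On a compact subset of $\partial\Delta'\cap\Omega$, \eqref{ric} gives $|g_{n+1}|\le\vartheta'|g_n|+2|e_n|$ for large $n$, with $\vartheta'<1$. So $|g_n|\le CD_n$ there. This covers all of $\partial\Delta'$ if $\kappa>c$. If $\kappa=c$, it covers the part $\Re p\ge s$, for some $s<c$. On the remaining part we use \eqref{gsize} and iterate the following consequence of~\eqref{ric}, in which $\sigma(s)<1$:
\begin{equation}\label{back}
g_n(s)\le\sigma(s)g_{n+1}(s)+C\eps_n.
\end{equation}
Thus $|g_n|\le CD_n$ on $\partial\Delta'$.

By~\eqref{ric}, for large $n$ the poles of $R_n$ in $\Delta'$ are those of $G_n$, and its zeros are the poles of $G_{n+1}$. By the argument principle their numbers agree. Let $P_n$ be built on the poles in $\Delta'$. Then $R_n=u_nP_{n+1}/P_n$, with $u_n$ holomorphic and zero-free. On $\partial\Delta'$ we have $\log R_n=\log u_n+\log(P_{n+1}/P_n)$. The first term is holomorphic inside, and the second is holomorphic outside and vanishes at infinity. So both are given by the Cauchy integral of $\log R_n$, and both are $\OO(D_n)$ away from $\partial\Delta'$.

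In particular $P_n$ converges. Repeating the construction with a smaller $\Delta'$, we may assume that its limit has no root other than~$p_0$. It remains to take for $\Delta$ a still smaller disc of the same kind.
\end{proof}

\begin{lemma}\label{simple}
We have $N(0)=1$, and $\kappa$ is the only point of $\mathcal E$ on the line $\Re p=\kappa$.
\end{lemma}

\begin{proof}
Put $N=N(0)$. Since $\kappa_n\to\kappa$, we have $N\ge1$.

Suppose that $\kappa>c$. On $\partial\Delta$ the function $H_n-\Phi_n$ tends to $1-2\psi$, so it has $N$ zeros in~$\Delta$. By~\eqref{affine} they do not depend on~$n$. As $\Delta$ can be shrunk, they are all equal to~$\kappa$. Thus $\Phi_n(\kappa)\to1-\psi(\kappa)>\psi(\kappa)$, whereas $\Phi_n\to\psi$ to the left of~$\kappa$. By convexity $\Phi_n'(\kappa)\to\infty$. Since $H_n'(\kappa)$ is bounded, the zero is simple.

Suppose that $\kappa=c$, and let $s=c-1/n$. The constant in \eqref{back} is uniform for $s$ near $c$, so
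\[
\sum_{l\ge n}g_l(s)\le\frac C{1-\sigma(s)}\sum_{l\ge n}\eps_l\le C
\]
by~\eqref{rates}. Multiplying the identities \eqref{fact} over $l\ge n$, we get $|P_n(s)|\le Cn^{-N}$. The roots of $P_n$ lie to the right of~$c$, so $|P_n(c)|\le Cn^{-N}$. Multiplying them over $l<n$ instead, at the point~$c$, we get $|P_n(c)|\asymp\prod_{l<n}(1-\gamma_l)\ge n^{-1-\oo(1)}$. Hence $N=1$.

In both cases $\Phi_n(\kappa)\to1-\psi(\kappa)$. Now let $p_0=\kappa+\mi\tau\in\mathcal E$ with $\tau\ne0$. If $\psi(p_0)\ne\psi(\kappa)$, then $\Re\psi(p_0)<\psi(\kappa)$. By Lemma~\ref{except}, $|\Phi_n(p_0)|\to|1-\psi(p_0)|>1-\psi(\kappa)$. This contradicts $|\Phi_n(p_0)|\le\Phi_n(\kappa)$.

There remains the arithmetic case $\psi(p_0)=\psi(\kappa)$, which arises on regular trees. We imitate the proof by Landau's theorem that the zeta function has no zero of real part~1. Here $\psi$ has period $\mi\tau$, and $N(\tau)\ge1$ by the maximum principle. For $k$ large and real $p<\kappa$ close to~$\kappa$, set
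\[
J(p)=\sum_{l\ge k}\log\frac{|R_l(p+\mi\tau)|}{R_l(p)}=\sum_{l\ge k}\sum_{j\ge1}\frac{\Phi_l(p)^j-\Re\bigl(\Phi_l(p+\mi\tau)^j\bigr)}j.
\]
Each $\Phi_l^j$ is the Mellin transform of a positive measure. So is $J$, because $1-\cos(\tau\log x)\ge0$. By~\eqref{fact}, at $\kappa$ and at $p_0$,
\[
J(p)=(N(\tau)-1)\log(\kappa-p)+\log(\kappa_k-p)-\log|P_k(p+\mi\tau)|+J_0(p),
\]
where $P_k$ is relative to $p_0$, and $J_0$ is analytic on a fixed interval about~$\kappa$. As $J\ge0$, we get $N(\tau)=1$. By Landau's theorem the formula and the inequality $J\ge0$ then hold up to~$\kappa_k$. This forces $P_k(\kappa_k+\mi\tau)=0$.

So $R_{k-1}$ vanishes at $\kappa_k$ and at $\kappa_k+\mi\tau$. In particular $\kappa_k<\kappa_{k-1}$, and $G_{k-1}(\kappa_k+\mi\tau)=G_{k-1}(\kappa_k)$. Hence, for all large~$n$, $W_n$ takes its values in $\{0\}\cup\e^{2\pi\mathbb Z/\tau}$, and $\Proba(W_n=1)\to1$. Isolate in \eqref{rec} an index with $\Proba(0<a_j<1)>0$. We see that the support of $W_{n+1}$ is mapped into itself by some $y\mapsto Ay+B$ with $0<A<1$ and $B>0$. As $W_{n+1}$ is not constant, its support accumulates at $B/(1-A)>0$. This is a contradiction.
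\end{proof}

\subsection{The tail of $W_n$}

Let $r_n/(\kappa_n-p)$ be the principal part of $G_n$ at $\kappa_n$; clearly $r_n>0$. By~\eqref{fact}, Cauchy's formula and the maximum principle,
\begin{equation}\label{polar}
r_n\le CD_n,\qquad g_n(p)=\frac{r_n}{\kappa_n-p}+\OO(D_n)\quad\text{on a fixed neighborhood of }\kappa.
\end{equation}

\begin{proposition}\label{residue}
If $\kappa>c$, there is $K_\mu\in(0,\infty)$ such that $r_n\sim K_\mu\rho(\kappa)^n$, and $\kappa_n-\kappa=\OO(r_n)$. If $\kappa=c$, then
\[
\kappa_n-c\sim\frac2{\lambda n},\qquad r_n\sim\frac2{\lambda n^2},\qquad D_n=\OO(n^{-2}).
\]
\end{proposition}

\begin{proof}
Put $z_n=\kappa_n-\kappa$ and $\eta_n=z_n-z_{n+1}$. We have $R_n=u_n\,(\kappa_{n+1}-p)/(\kappa_n-p)$. Taking residues in $R_n=1-\rho g_n$ and in $G_{n+1}=(1+e_n)/R_n$, we get
\begin{equation}\label{res}
\rho(\kappa_n)r_n=\eta_n(1+\OO(D_n)),\qquad r_{n+1}=\eta_n(1+\OO(D_n)).
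\end{equation}
So $r_n\sim\tilde r_n:=K\prod_{n_0\le l<n}\rho(\kappa_l)$ for some $K>0$ and $n_0$. If $\kappa>c$, then $\eta_n$ decays geometrically. Hence $z_n=\OO(r_n)$ is summable, and the first assertion follows.

Let $\kappa=c$. Then $\eta_n\sim\tilde r_n$ and $\eta_{n+1}\sim\eta_n$, so $z_{n+1}\sim z_n$. Therefore
\[
\tilde r_n-\tilde r_{n+1}\sim\lambda z_n\eta_n\sim\tfrac\lambda2(z_n^2-z_{n+1}^2).
\]
Summing from $n$ to infinity gives $\eta_n\sim\lambda z_n^2/2$, that is, $1/z_{n+1}-1/z_n\to\lambda/2$. This yields the two equivalents.

By~\eqref{rates}, $D_n=\OO(1/n)$. So, by \eqref{res}, the increments of the sequence $\eta_n/z_n\sim1/n$ are $\OO(n^{-2})$. Since $\gamma_n=1-R_n(c)$, the sequence $y_n=\gamma_n-\eta_n/z_n$ is $\OO(D_n)$. Equation~\eqref{ricc} now reads $\eps_l=y_l-y_{l+1}+\OO(l^{-2})$. Set $\Sigma_n=\sum_l\e^{-\delta|l-n|}\eps_l$, with $\delta>0$ small. Summation by parts gives
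\[
\Sigma_n\le C\delta\sum_l\e^{-\delta|l-n|}D_l+C_\delta n^{-2}\le C'\delta\,\Sigma_n+C_\delta n^{-2},
\]
with $C'$ independent of~$\delta$. For $\delta$ small enough we get $D_n\le\Sigma_n=\OO(n^{-2})$.
\end{proof}

\begin{lemma}\label{tail}
Let $k$ and $t$ tend to infinity, with $r_k\ge t^{-A}$ for some fixed~$A$. Then $\Proba(W_k>\e^t)=\OO(r_k\e^{-\kappa t})$. If moreover $t(\kappa_k-\kappa)\to0$, then $\Proba(W_k>\e^t)\sim r_k\e^{-\kappa t}/\kappa$.
\end{lemma}

\begin{proof}
The measure $\nu_k(\dif s)=\e^{\kappa s}\Proba(\log W_k\in\dif s)$ has Fourier transform $G_k(\kappa+\mi y)$. By Lemma~\ref{simple} and~\eqref{polar}, each derivative of $G_k(\kappa+\mi y)-r_k/(\kappa_k-\kappa-\mi y)$ is bounded on compact sets of~$y$, uniformly for large~$k$. So, if $\phi$ has a smooth compactly supported Fourier transform, Parseval's formula and integration by parts give
\[
\int\phi(s-t)\,\nu_k(\dif s)=r_k\int_0^\infty\phi(s-t)\e^{-(\kappa_k-\kappa)s}\,\dif s+\OO(t^{-A-1}).
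\]
Choose such a $\phi$ which is positive everywhere. We get $\nu_k([s,s+1])\le Cr_k$ for $s\ge t$. If $t(\kappa_k-\kappa)\to0$, apply the formula to the functions $\phi(s)\e^{\mi ys}$. By L\'evy's continuity theorem, $\nu_k(t+\cdot)/r_k$ converges vaguely to the Lebesgue measure. Both assertions follow, since $\e^{\kappa t}\Proba(W_k>\e^t)=\int_{s>0}\e^{-\kappa s}\nu_k(t+\dif s)$.
\end{proof}

\section{Central limit theorem in the complex case}\label{s6}

\subsection{The linearized dynamics}

Equation~\eqref{rec} reads
\begin{equation}\label{centered}
X_{n+1}=\sum_{j\ge1}a_j\bigl(X_n(j)+X_{n+1}(j)+X_n(j)X_{n+1}(j)\bigr).
\end{equation}
It also holds for complex $W_0$ of mean~1 with $\esp|W_0|^2<b-1$; see~\cite{BP}. As in \cite{BPW,BP}, we treat the product as an error term. For a centered $X\in L^p$, $1<p\le2$, set $\Lin X=\sum_{|v|\ge1}a_vX(v)$, where the $X(v)$ are independent copies of~$X$. As $\esp\sum_{|v|\ge1}a_v^p=\rho(p)$, the series converges in $L^p$ by the von Bahr--Esseen inequality, and $d_p(\Lin X,\Lin X')\le\rho(p)d_p(X,X')$.

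\begin{lemma}\label{linear}
Let $(1+c)/2\le p\le2$, and suppose that all the $X_l$ are in $L^p$. Then, with $C$ independent of~$p$,
\[
d_p(X_n,\Lin^{n-k}X_k)\le\rho(p)^{n-k}d_p(X_k,0)\Bigl(\exp\Bigl(C\sum_{k<l\le n}\esp(|X_l|+|X_l|^p)\Bigr)-1\Bigr).
\]
\end{lemma}

\begin{proof}
By~\eqref{trunc}, the characteristic function of $X_l$ has a gradient of norm at most $C|t|^{p-1}d_p(X_l,0)$ at~$t$. Take $X_l$ and $X_{l+1}$ independent, and condition on the latter. We get
\[
d_p(X_l+X_{l+1}+X_lX_{l+1},\,X_l+X_{l+1})\le\omega_{l+1}\,d_p(X_l,0),\qquad\omega_l=C\esp(|X_l|+|X_l|^p).
\]
Now $\Lin X_l=\sum a_j(X_l(j)+\Lin X_l(j))$ in law. Comparing with \eqref{centered},
\[
d_p(X_{l+1},\Lin X_l)\le\psi(p)\bigl(\omega_{l+1}d_p(X_l,0)+d_p(X_{l+1},\Lin X_l)\bigr).
\]
So $d_p(X_{l+1},\Lin X_l)\le\rho(p)\omega_{l+1}d_p(X_l,0)$, and $d_p(X_{l+1},0)\le\rho(p)(1+\omega_{l+1})d_p(X_l,0)$. Adding the distances $d_p(\Lin^{n-l-1}X_{l+1},\Lin^{n-l}X_l)$ for $k\le l<n$ gives the result.
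\end{proof}

We can write $\Lin^mX=\sum_{|w|=m}A_wX(w)$, where the $A_w$ are the weights of the cascade built with independent copies of the family $(a_v)_{|v|\ge1}$. For $p>1$ set
\[
U_p=\lim_{m\to\infty}\rho(p)^{-m}\sum_{|w|=m}A_w^p,\qquad h(p)=\frac{\log\rho(p)}p-\frac{\rho'(p)}{\rho(p)}.
\]
The first term of this martingale is in $L^2$, since $\esp(\sum_{|v|=j}a_v^p)^2\le\psi(2p-1)^j$ by Jensen's inequality. By Biggins' theorem \cite{Big,Ly}, $\esp U_p=1$ if $h(p)>0$, and $U_p=0$ otherwise. When it is non-degenerate, $U_2$ has the law of the variable $U$ of~\cite{BP}, which solves the same linear equation.

Call a word $w$ of length $m$ \emph{typical} if $|\log(\rho(p)^{m/p}/A_w)-mh(p)|\le m^{2/3}$. The measure $\rho(p)^{-m}\esp\sum_{|w|=m}A_w^p\delta_{\log A_w}$ is the law at time $m$ of a random walk whose steps have mean $\rho'(p)/\rho(p)$ and some exponential moments. So Chernoff's bound gives
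\begin{equation}\label{atyp}
\rho(p)^{-m}\esp\sum_{w\text{ not typical}}A_w^p\le2\exp(-m^{1/3}/C).
\end{equation}

\begin{remark}\label{hpos}
The function $ph(p)$ is strictly decreasing, $h(c)=\lambda>0$, and $h$ has the sign of the derivative of $-\rho(p)^{1/p}$. So $h>0$ on $(1,2]$ under the assumption $\rho(3)^{1/3}<\rho(2)^{1/2}$ of~\cite{BP}. This covers all deterministic weights, for which moreover $U_p=1$.
\end{remark}

\subsection{Central limit theorem}

\begin{theorem}\label{clt}
Let $W_0$ be complex, with $\esp W_0=1$ and $1<\esp|W_0|^2<b-1$. Then $(b-1)^{n/2}(W_n-1)$ converges in law to $\sqrt{U_2}\,\xi$, where $\xi$ is a centered complex normal variable, independent of $U_2$, with
\[
\esp|\xi|^2=\frac{(b-2)\esp|X_0|^2}{b-2-\esp|X_0|^2},\qquad\esp\xi^2=\frac{(b-2)\esp X_0^2}{b-2-\esp X_0^2}.
\]
The limit is non-degenerate if and only if $h(2)>0$.
\end{theorem}

\begin{proof}
Both $\esp|X_n|^2$ and $\esp X_n^2$ are orbits of $y\mapsto y/(b-1-y)$. Multiplied by $(b-1)^n$, they converge to $\esp|\xi|^2$ and $\esp\xi^2$. As $\rho(2)=1/(b-1)$, Lemma~\ref{linear} gives
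\[
(b-1)^n\,d_2(X_n,\Lin^{n-k}X_k)\le C(b-1)^{-k/2}\qquad(n\ge k).
\]
Also $(b-1)^m\sup_{|w|=m}A_w^2\to0$ in probability. This follows from \eqref{atyp} if $h(2)>0$, and from $U_2=0$ otherwise. Fix $k$ and apply Lindeberg's theorem conditionally on the~$A_w$. We see that $(b-1)^{n/2}\Lin^{n-k}X_k$ converges in law to $\sqrt{U_2}$ times an independent centered normal variable with the covariance of $(b-1)^{k/2}X_k$. Finally let $k\to\infty$.
\end{proof}

\section{Limit theorems beyond the second moment}\label{s7}

For $1<p<2$ let $\xi_p$ be the centered stable variable with
\[
\esp\e^{\mi t\xi_p}=\e^{-\Psi_p(t)},\qquad\Psi_p(t)=\int_0^\infty(1-\e^{\mi tx}+\mi tx)\,x^{-1-p}\,\dif x,
\]
and let $\xi_2$ be standard normal. We take $\xi_p$ independent of~$U_p$.

\begin{theorem}\label{main}
Let $\mu\in\mathscr D$ satisfy $\kappa\le2$ and have a moment of some order larger than~$\kappa$. Suppose that $h(\kappa)>0$. Then the following convergences hold in law, with the constant $K_\mu$ of Proposition~\ref{residue}.
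\begin{enumerate}
\item If $\kappa=2$, then $\moment_2(\mu)=b-1$ and
\[
\frac{(b-1)^{n/2}}{\sqrt{K_\mu h(2)\,n}}\,(W_n-1)\longrightarrow\sqrt{U_2}\,\xi_2.
\]
\item If $c<\kappa<2$, then
\[
\bigl(K_\mu\rho(\kappa)^n\bigr)^{-1/\kappa}(W_n-1)\longrightarrow U_\kappa^{1/\kappa}\xi_\kappa.
\]
\item If $\kappa=c$, then
\[
\bigl(2|\psi'(c)|\,n^2\bigr)^{1/c}(W_n-1)\longrightarrow U_c^{1/c}\xi_c.
\]
\end{enumerate}
\end{theorem}

The assumptions on $\mu$ hold for every $\mu\in\mathscr D$ with $b-1<\moment_2(\mu)<\infty$. Together with Theorem~\ref{clt}, Corollary~\ref{regular} and Remark~\ref{hpos}, this gives the table in the introduction.

\begin{proof}
If $\kappa=2$, we saw in Lemma~\ref{simple} that $G_n(2)\to b-1$, so $\moment_2(\mu)=b-1$ by~\eqref{m2}. Put $s_n=r_n^{1/\kappa}$ if $\kappa<2$, and $s_n=(h(2)nr_n)^{1/2}$ if $\kappa=2$. By Proposition~\ref{residue}, we must show that $X_n/s_n\to U_\kappa^{1/\kappa}\xi_\kappa$. Write $n=k+m$, where
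\[
k=\lceil A\log n\rceil\ \text{ if }\kappa>c,\qquad m=\lceil n^{(c-1)/4}\rceil\ \text{ if }\kappa=c,
\]
and $A$ is a large constant. In both cases, for some $A'$,
\begin{equation}\label{km}
r_k\ge m^{-A'},\qquad m^2(\kappa_k-\kappa)\to0,\qquad r_k\rho(\kappa)^m\sim r_n.
\end{equation}

\emph{Step 1: we may replace $X_n$ by $\Lin^mX_k$.} Let $p=\kappa-1/m$. As $s_n^p\ge r_n/C$, it is enough to show that $d_p(X_n,\Lin^mX_k)=\oo(r_n)$. For $l\ge k$, \eqref{polar} gives $g_l(p)\le CmD_l=\oo(1)$. By~\eqref{gsize} and H\"older's inequality,
\[
\esp|X_l|\le C(mD_l)^{1/2},\qquad\esp|X_l|^p\le C(mD_l)^{p/2}.
\]
If $\kappa=c$, Lemma~\ref{linear} bounds the distance by $Cm(mn^{-2})^{(1+p)/2}\le Cm^3n^{-1-c}=\oo(n^{-2})$.

If $\kappa>c$, then \eqref{dp} reads $d_s(X_{l+1},0)\le\rho(s)R_l(s)^{-1}d_s(X_l,0)$. With \eqref{fact} this gives, for $s<\kappa$ close to~$\kappa$,
\begin{equation}\label{dk}
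d_s(X_k,0)\le C\rho(s)^k/(\kappa-s).
\end{equation}
So Lemma~\ref{linear} bounds the distance by $C\rho(\kappa)^nm^{3/2}\vartheta^{k/2}$. This is $\oo(r_n)$ if $A$ is large.

\emph{Step 2: the characteristic function $f_k$ of $X_k$.} We claim that, uniformly for $\log(1/|\theta|)\asymp m$,
\begin{equation}\label{cf}
1-f_k(\theta)\sim
\begin{cases}
r_k\Psi_\kappa(\theta)&\text{if }\kappa<2,\\
\frac12r_k\theta^2\log(1/|\theta|)&\text{if }\kappa=2.
\end{cases}
\end{equation}
Put $x_0=\e^{\sqrt m}$. By \eqref{km} and Lemma~\ref{tail}, $\Proba(X_k>x)\le Cr_kx^{-\kappa}$ for $x\ge x_0$, and $\Proba(X_k>x)\sim r_kx^{-\kappa}/\kappa$ uniformly for $x_0\le x\le\e^{m^2}$. Write $1-f_k(\theta)=\esp(1-\e^{\mi\theta X_k}+\mi\theta X_k)$.

If $\kappa<2$, the event $\{X_k\le x_0\}$ contributes $\OO(\theta^2x_0^2)=\oo(r_k|\theta|^\kappa)$. On its complement we integrate by parts and substitute $y=|\theta|x$. The claim follows by dominated convergence, with majorant $C\min(y,1)y^{-\kappa}$.

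If $\kappa=2$, the tail estimates give
\begin{gather*}
1-f_k(\theta)=\tfrac12\theta^2\esp(X_k^2;\,X_k\le1/|\theta|)+\OO(r_k\theta^2),\\
\esp(X_k^2;\,x_0<X_k\le1/|\theta|)\sim r_k\log(1/|\theta|).
\end{gather*}
Moreover \eqref{trunc} with $t=1/x_0$, and \eqref{dk}, both with exponent $2-1/\sqrt m$, give $\esp(X_k^2;\,X_k\le x_0)\le Cr_k\sqrt m$. This proves~\eqref{cf}.

\emph{Step 3: conclusion.} Fix $t\ne0$. Conditionally on the $A_w$, the characteristic function of $\Lin^mX_k/s_n$ at $t$ is $\prod_{|w|=m}f_k(\theta_w)$, where $\theta_w=tA_w/s_n$. We define typical words with the exponent~$\kappa$.

By~\eqref{bounds}, $|1-f_k(\theta)|\le C|\theta|^\kappa$ for all~$\theta$. By \eqref{atyp} and \eqref{km}, the sum of $|1-f_k(\theta_w)|$ over the words which are not typical has expectation at most $Cr_k^{-1}\exp(-m^{1/3}/C)$. This tends to~0.

For typical words $\log(1/|\theta_w|)\sim mh(\kappa)$ uniformly, so \eqref{cf} applies. Put $\Psi_2(t)=t^2/2$. By \eqref{km} and the choice of $s_n$,
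\[
-\log f_k(\theta_w)\sim\Psi_\kappa(t)\,\rho(\kappa)^{-m}A_w^\kappa,
\]
uniformly. With \eqref{atyp}, this shows that the product converges in probability to $\exp(-U_\kappa\Psi_\kappa(t))$. We conclude by taking expectations.
\end{proof}

\section{Final remarks}\label{s8}

All the cases of Theorem~\ref{main} occur, even with bounded initial data.

\begin{proposition}
For every $p\in[c,2]$ there is a law $\mu\in\mathscr D$, carried by two points, with $\kappa(\mu)=p$.
\end{proposition}

\begin{proof}
Let $V$ have mean~1 and values in $\{0,x\}$, with $x$ large. For $0\le t\le1$ let $\mu_t$ be the law of $1+t(V-1)$. Then $\mu_1\notin\mathscr D$, since $\psi(c)\moment_c(\mu_1)>1$. Let $t_0$ satisfy $\moment_2(\mu_{t_0})=b-1$. Fix $\delta\in(0,1)$, independent of~$x$, with $(b-1)\psi(2+\delta)>1/2$. For large $x$ we have $\psi(2+\delta)\moment_{2+\delta}(\mu_{t_0})>1$, so $\kappa(\mu_{t_0})<2+\delta$. Lemma~\ref{ift} then forces $\kappa(\mu_{t_0})=2$.

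Let $c\le p<2$, and let $I$ be the set of $t\ge t_0$ with $\mu_t\in\mathscr D$ and $\kappa(\mu_t)\ge p$. For $1<s\le2$, the map $\T$ is continuous for the $L^s$ Wasserstein distance on $\{\psi(s)\moment_s<1\}$. Indeed, the cascade martingale converges there in $L^s$ at a locally uniform geometric rate, by the von Bahr--Esseen inequality.

For $t\in I$, the numbers $\Gamma_n(p)$ are bounded below by a positive constant, because $W_n(j)W_{n+1}(j)$ has mean~1 and a bounded moment of order~$p$. So $\Phi_n(p)\le1-\eta$ for a fixed $\eta>0$, by~\eqref{mellin}. By continuity for some $s<p$, Fatou's lemma and induction on~$n$, this bound passes to limits in~$t$. Thus $I$ is closed, and $t_1=\max I<1$.

Suppose that $p<s<\kappa(\mu_{t_1})$. By Theorem~\ref{basin}, $\moment_s(\T^n\mu_{t_1})<1/\rho(s)$ for some~$n$. The same holds for $t$ near $t_1$, by continuity. By \eqref{liu}, \eqref{mellin} and the concavity bound $\Gamma_n(s)\le1-\psi(s)$, this inequality is preserved by~$\T$. This contradicts the maximality of $t_1$, so $\kappa(\mu_{t_1})=p$.
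\end{proof}

The exception in Theorem~\ref{basin} does occur for some weights. Take $a=(\frac12-\delta,\frac12-\delta,2\delta)$, and $W_0=1\pm\sqrt{b-2}$ with equal probabilities. Then $\Gamma_n(3)$ does not depend on~$n$. As $\delta\to0$ it tends to $3/4$, while $\psi(3)\to1/4$. So, for small~$\delta$, the inequality $G_n(3)\le2$ propagates, and $\kappa\ge3$.

The moment assumption in Theorem~\ref{main} cannot be dropped. Let $c<p<2$, and let $\mu$ satisfy $\moment_p(\mu)<1/\rho(p)$ and have no higher moment. Then $\kappa=p$, and $g_n(p)$ decays geometrically, since $e_n(p)\le0$. For fixed $k$ we have $1-f_k(\theta)=\oo(|\theta|^p)$. So Lemma~\ref{linear} shows that $\rho(p)^{-n/p}X_n\to0$ in law.

Three points are not settled here. First, Condition~(d) of Theorem~\ref{fixed} is not a closed formula in terms of~$a$. Second, if $q<1$ and $\kappa=c<2$, we only know that $\M$ is a limit point of the orbit. Third, for random conservative weights with $h(\min(\kappa,2))\le0$, the mixing variable vanishes. What is the right normalization in that case? The analogy with branching random walks suggests a stable mixture whose index is the zero of~$h$.

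\end{document}
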